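\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand\R{{\mathbb{R}}}
\newcommand\N{{\mathbb{N}}}
\newcommand\Z{{\mathbb{Z}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of blowup for small Besov data]
{A short proof of blowup for the nonlinear heat equation with small data in critical Besov norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K58 (primary), 35B44, 30H25 (secondary)}
\keywords{Blowup, nonlinear heat equation, Besov spaces}

\begin{abstract}
Let $b>1+2/n$ be an integer and let $q>b$. Brandolese and Cortez showed that solutions of $u_t-\Delta u=u^b$ can blow up in finite time from Schwartz data that are arbitrarily small in $\dot B^{-2/b}_{nb(b-1)/2,q}(\R^n)$. We give a short proof of their theorem. It follows one scalar quantity, the time integral of the minimum of $\widehat{u^b}$ over the unit ball. An elementary convolution inequality shows both that this quantity becomes large and that it satisfies $y'\ge cy^b$. The data can also be taken compactly supported.
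\end{abstract}

\maketitle

\section{Introduction}

This note concerns real solutions of the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t u=\Delta u+u^b, & x\in\R^n,\ t>0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $b\ge2$ is an integer. Its long-time behavior depends on the number
\[
r=n(b-1)/2.
\]
When $r\le1$, every nontrivial nonnegative solution blows up in finite time \cite{Fuj,Hay,Wei81}. When $r>1$, data that are small in $L^r(\R^n)$ generate global solutions \cite{Wei81}. We assume $r>1$ throughout. The question is how weak a norm can be if its smallness is still to prevent blowup.

\section{Motivations and overview of the main result}

The equation is unchanged by the scaling $u\mapsto\lambda^{2/(b-1)}u(\lambda^2t,\lambda x)$, which preserves the $L^r$-norm of the data. We recall the local theory in this space. It is usually stated for $|u|^{b-1}u$ and holds equally for $u^b$.

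\begin{theorem}[Weissler \cite{Wei80}, Brezis and Cazenave \cite{BrCa}]\label{local}
For $u_0\in L^r(\R^n)$, problem \eqref{eq} has a maximal solution
\[
u\in C([0,T^*),L^r)\cap L^\infty_{\rm loc}((0,T^*),L^\infty),\qquad 0<T^*\le\infty,
\]
which is classical for $t>0$. Every solution with these properties on some time interval, and with the same datum, is a restriction of $u$.
\end{theorem}

The Besov spaces $\dot B^{-2/(b-1)+n/p}_{p,q}$ are also scale-invariant. Smallness in one of them implies $T^*=\infty$ if $r<p<br$; see Meyer \cite{Mey} for $b=n=3$, and Miao, Yuan and Zhang \cite{MYZ} in general. For $b=n=3$, Meyer asked whether smallness in $\dot B^{-1}_{\infty,\infty}$ is enough. The following theorem shows that the implication already fails at $p=br$. The case $b=n=3$ goes back to Cortez \cite{Cor}.

\begin{theorem}[Brandolese and Cortez \cite{BC}]\label{main}
Let $b\in\N$ satisfy $n(b-1)/2>1$, and let $b<q\le\infty$ and $\delta>0$. Then some $u_0\in\mathcal S(\R^n)$ satisfies
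\[
\|u_0\|_{\dot B^{-2/b}_{nb(b-1)/2,q}}\le\delta\qquad\text{and}\qquad T^*<\infty .
\]
\end{theorem}

The only proof of this theorem known to us is the one in \cite{BC}. It has two stages. First, separate computations for even and odd $b$ show that $\widehat u$ becomes large at low frequencies. Then the equation is restarted, and an induction involving three recursive sequences carries lower bounds out to the balls $\{|\xi|\le b^k\}$, until $\|\widehat u\|_1$ is found to be infinite.

Our observation is that the blowup can be detected on the unit ball alone, by means of
\[
y(t)=\int_0^t\min_{|\xi|\le1}\widehat{u^b}(s,\xi)\,ds .
\]
One convolution inequality, Lemma~\ref{conv}, is applied to each of the two terms in Duhamel's formula. The nonlinear term gives $y'\ge cy^b$. The linear term shows that every dyadic component of the datum adds a fixed amount to $y$. These two facts replace both stages above, so the induction, the auxiliary blowup criterion and the two parity computations are no longer needed. The bootstrap in Lebesgue exponents that justifies the Fourier calculations in \cite{BC} is replaced by a standard contraction argument for bounded solutions.

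Several ingredients come from earlier work. Our data are those of \cite{Cor,BC} with the slowly varying weights removed, and we use the same resonances $1-1=0$ and $1+1-2=0$. Transfers from many high frequencies to low ones also drive the norm inflation results of \cite{BP,COW}. Positivity of the Fourier transform was used to prove blowup by Palais \cite{Pal} and Montgomery-Smith \cite{Mon}. Ru and Chen \cite{RC}, and later Bhimani \cite{Bhi}, deduced blowup from a large lower bound for $\widehat u_0$ on a ball, using series expansions with nonnegative terms. Reduction to a scalar differential inequality is the classical strategy of Kaplan \cite{Kap} and Fujita \cite{Fuj}. None of these blowup results is used below.

\section{Preliminaries}

We write $B$ for the closed unit ball of $\R^n$, and $F^{*b}$ for the convolution of $b$ copies of $F$. The Fourier transform is normalized as
\[
\widehat f(\xi)=(2\pi)^{-n}\int e^{-ix\cdot\xi}f(x)\,dx,
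\]
so that $\widehat{fg}=\widehat f*\widehat g$ for $f,g\in L^2$.

Let $\Delta_jf=\psi_j*f$, $j\in\Z$, be the Littlewood--Paley blocks. Here $\psi_j=2^{nj}\psi(2^j\cdot)$, and $\psi\in\mathcal S$ has its spectrum in $\{3/4\le|\xi|\le8/3\}$. The Besov norm is
\[
\|f\|_{\dot B^s_{p,q}}=\bigl\|\bigl(2^{js}\|\Delta_jf\|_p\bigr)_{j\in\Z}\bigr\|_{\ell^q}.
\]

We need the standard fact that $\widehat u$ keeps its sign. We include a proof for completeness.

\begin{lemma}\label{pos}
Let $u_0\in\mathcal S$ be real with $\widehat u_0\ge0$, and let $T<T^*$. Then $u,u^b\in C([0,T],L^1)$, and for $0\le t\le T$ we have $\widehat u(t)\ge0$ and
\begin{equation}\label{duh}
\widehat u(t,\xi)=e^{-t|\xi|^2}\widehat u_0(\xi)+\int_0^te^{-(t-s)|\xi|^2}\,\widehat u(s)^{*b}(\xi)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $X$ be the Banach algebra of real functions in $L^1\cap C_0$, with norm $\|\cdot\|_1+\|\cdot\|_\infty$. The set $P=\{f\in X:\widehat f\ge0\}$ is a closed convex cone, stable under products and under $e^{t\Delta}$. Given $f\in P$ with $\|f\|_\infty\le M$, put $\tau=(2M)^{1-b}/(2b)$. The map
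\[
v\longmapsto e^{t\Delta}f+\int_0^te^{(t-s)\Delta}v(s)^b\,ds
\]
preserves the closed set $\{v\in C([0,\tau],P):|v|\le2M\}$, because $\tau(2M)^b\le M$. It is a contraction there for the norm of $C([0,\tau],X)$, because $\tau b(2M)^{b-1}=1/2$. Its fixed point is bounded, hence classical for $t>0$, and $X\subset L^r$. So it is the solution of Theorem~\ref{local} with datum $f$.

Taking $f=u_0$ shows that $u$ is bounded near $t=0$. Hence $|u|\le M$ on $[0,T]\times\R^n$ for some $M$. With this $M$, finitely many steps of length $\tau$ cover $[0,T]$. Thus $u\in C([0,T],P)$ and Duhamel's formula holds in $X$. Its Fourier transform is \eqref{duh}.
\end{proof}

\section{Proof of the main theorem}

Set $\kappa=(b^{-n}|B|)^{b-1}$, where $|B|$ is the volume of $B$.

\begin{lemma}\label{conv}
Let $a_1,\dots,a_b\in\R^n$ have sum zero. If a measurable function $F\ge0$ satisfies $F\ge M\ge0$ on each ball $a_i+B$, then $F^{*b}\ge\kappa M^b$ on $B$.
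\end{lemma}

\begin{proof}
Let $\xi\in B$. A translation of the variables gives
\[
F^{*b}(\xi)=\int\prod_{i=1}^bF\Bigl(a_i+\frac\xi b+\eta_i\Bigr)\,d\eta_1\cdots d\eta_{b-1},
\qquad \eta_b=-(\eta_1+\dots+\eta_{b-1}).
\]
Keep only the region $|\eta_1|,\dots,|\eta_{b-1}|\le1/b$, which has measure $\kappa$. There $|\eta_i|\le(b-1)/b$ for every $i\le b$, so every factor is at least $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $w\in\mathcal S$ such that $\widehat w$ is even, nonnegative, equal to $1$ on $B$, and supported in $2B$. For $\varepsilon>0$ and an integer $N\ge1$, let
\[
u_0=\varepsilon\sum_{k=2}^{N+2}2^{2k/b}f_k,\qquad f_k(x)=2\cos(2^kx_1)\,w(x).
\]
This is a real Schwartz function, and $\widehat f_k(\xi)=\widehat w(\xi-2^ke_1)+\widehat w(\xi+2^ke_1)$. Therefore $\widehat u_0\ge0$, and
\begin{equation}\label{data}
\widehat u_0\ge\varepsilon\,2^{2k/b}\quad\text{on }\pm2^ke_1+B,\qquad 2\le k\le N+2 .
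\end{equation}
No constant below depends on $\varepsilon$ or $N$.

\smallskip\noindent\textbf{The size of the data.}
Put $p=nb(b-1)/2$. The spectrum of $f_k$ lies in $\{2^{k-1}\le|\xi|\le2^{k+1}\}$, so $\Delta_jf_k=0$ unless $|j-k|\le2$. Also $\|\Delta_jf_k\|_p\le2\|\psi\|_1\|w\|_p$. Hence $2^{-2j/b}\|\Delta_ju_0\|_p$ is at most $C\varepsilon$, and it vanishes unless $0\le j\le N+4$. This gives
\begin{equation}\label{norm}
\|u_0\|_{\dot B^{-2/b}_{p,q}}\le C\varepsilon N^{1/q}.
\end{equation}

\smallskip\noindent\textbf{Two lower bounds.}
Suppose that $T^*>1$, and define
\[
y(t)=\int_0^t\min_{\xi\in B}\widehat u(s)^{*b}(\xi)\,ds,\qquad 0\le t\le1 .
\]
By Lemma~\ref{pos}, the integrand is continuous and nonnegative, so $y$ is $C^1$ and nondecreasing. Moreover, both terms on the right of \eqref{duh} are nonnegative. We use them one at a time.

The integral term gives $\widehat u(t)\ge e^{-1}y(t)$ on $B$. Lemma~\ref{conv} with all $a_i=0$ yields
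\begin{equation}\label{ode}
y'(t)\ge\kappa e^{-b}\,y(t)^b,\qquad 0\le t\le1 .
\end{equation}

For the linear term, let $2\le k\le N+1$ and $t\le4^{-k}$. On the four balls $\pm2^ke_1+B$ and $\pm2^{k+1}e_1+B$ we have $t|\xi|^2\le9$. So $\widehat u(t)\ge e^{-9}\varepsilon\,2^{2k/b}$ on these balls, by \eqref{data}. We can choose $b$ of their centers, with repetitions, whose sum is zero. Indeed, $1-1=1+1-2=0$, and every $b\ge2$ is a sum of twos and threes. Lemma~\ref{conv} now yields
\[
y'(t)\ge\kappa e^{-9b}\varepsilon^b\,4^k,\qquad 0\le t\le4^{-k}.
\]
Integrating over $[4^{-k-1},4^{-k}]$ and summing over the $N$ values of $k$, we obtain
\begin{equation}\label{large}
y(1/2)\ge\tfrac34\kappa e^{-9b}\,\varepsilon^bN .
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
By \eqref{large}, $y>0$ on $[1/2,1]$. Dividing \eqref{ode} by $y^b$ and integrating over this interval gives
\[
y(1/2)^{1-b}\ge\tfrac12(b-1)\kappa e^{-b}.
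\]
Together with \eqref{large}, this shows that $T^*>1$ forces $\varepsilon^bN\le K$, for a constant $K=K(n,b)>0$.

Now choose $\varepsilon=(2K/N)^{1/b}$. Then $T^*\le1$ for every $N$, while \eqref{norm} bounds the norm of $u_0$ by $C'N^{1/q-1/b}$. Since $q>b$, this is at most $\delta$ for large $N$.
\end{proof}

\section{Conclusions}

The theorem comes down to a comparison of two numbers: the Besov norm is at most a multiple of $\varepsilon N^{1/q}$, and blowup occurs once $\varepsilon N^{1/b}$ exceeds a fixed constant. As in \cite{BC}, the lifespan can be made arbitrarily short, since rescaling by $\lambda=2^m$ keeps the norm and divides $T^*$ by $4^m$. The comparison gives no small data when $q=b$. This agrees with a recent theorem of Diebou and Phuc \cite{DP}, who answered a question from \cite{BC} by proving global existence for small data in $\dot B^{-2/b}_{nb(b-1)/2,b}$, for the nonlinearity $|u|^{b-1}u$. Our argument, like that of \cite{BC}, needs $b$ to be an integer.

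It is pointed out in \cite{DP} that Meyer formulated his question for $u_0\in C_c^\infty$. The proof extends to such data, because the blowup argument only uses that $\widehat w\ge0$ everywhere and $\widehat w\ge1$ on $B$. Let $\varphi\in C_c^\infty$ be nonzero, even, nonnegative and supported in $B$. Then $\widehat\varphi$ is real, and positive on $B$, so a large multiple $w$ of $\varphi*\varphi$ has both properties.

It remains to check \eqref{norm} for this $w$. We still have $\|\Delta_jf_k\|_p\le C$. Two integrations by parts also give
\[
|\Delta_jf_k|\le C4^{-k}\sum_{i=0}^2|\partial_1^i\psi_j|*|\partial_1^{2-i}w| .
\]
By Young's inequality, $\|\Delta_jf_k\|_p$ is at most $C4^{j-k}$ for $j\ge0$, and at most $C4^{-k}2^{jn(1-1/p)}$ for $j<0$. Since $n(1-1/p)-2/b=n-2/(b-1)>0$, these three bounds imply
\[
2^{2(k-j)/b}\|\Delta_jf_k\|_p\le C2^{-\sigma|j-k|},\qquad \sigma=\min\Bigl\{\frac2b,\ n-\frac2{b-1}\Bigr\}>0 .
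\]
Summing over $k$ and applying Young's inequality for sequences gives \eqref{norm}. Hence Theorem~\ref{main} also holds with $u_0\in C_c^\infty(\R^n)$.

\begin{thebibliography}{99}

\bibitem{Bhi} D. G. Bhimani, \emph{The blow-up solutions for fractional heat equations on torus and Euclidean space}, arXiv:1911.01844.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. \textbf{255} (2008), 2233--2247.

\bibitem{BC} L. Brandolese and F. Cortez, \emph{Blowup for the nonlinear heat equation with small initial data in scale-invariant Besov norms}, J. Funct. Anal. \textbf{276} (2019), 2589--2604.

\bibitem{BrCa} H. Brezis and T. Cazenave, \emph{A nonlinear heat equation with singular initial data}, J. Anal. Math. \textbf{68} (1996), 277--304.

\bibitem{COW} I. Chevyrev, T. Oh and Y. Wang, \emph{Norm inflation for the cubic nonlinear heat equation above the scaling critical regularity}, arXiv:2205.14488.

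\bibitem{Cor} F. Cortez, \emph{Slowly oscillating solution of the cubic heat equation}, arXiv:1507.00813.

\bibitem{DP} G. Y. Diebou and N. C. Phuc, \emph{Optimal global well-posedness for semilinear heat equations}, arXiv:2610.27365.

\bibitem{Fuj} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I \textbf{13} (1966), 109--124.

\bibitem{Hay} K. Hayakawa, \emph{On nonexistence of global solutions of some semilinear parabolic differential equations}, Proc. Japan Acad. \textbf{49} (1973), 503--505.

\bibitem{Kap} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. \textbf{16} (1963), 305--330.

\bibitem{Mey} Y. Meyer, \emph{Oscillating patterns in some nonlinear evolution equations}, in: Mathematical Foundation of Turbulent Viscous Flows, Lecture Notes in Math. 1871, Springer, 2006, 101--187.

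\bibitem{MYZ} C. Miao, B. Yuan and B. Zhang, \emph{Strong solutions to the nonlinear heat equation in homogeneous Besov spaces}, Nonlinear Anal. \textbf{67} (2007), 1329--1343.

\bibitem{Mon} S. Montgomery-Smith, \emph{Finite time blow up for a Navier--Stokes like equation}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3025--3029.

\bibitem{Pal} B. Palais, \emph{Blowup for nonlinear equations using a comparison principle in Fourier space}, Comm. Pure Appl. Math. \textbf{41} (1988), 165--196.

\bibitem{RC} S. Ru and J. Chen, \emph{The blow-up solutions of the heat equations in $\mathcal FL^1(\R^N)$}, J. Funct. Anal. \textbf{269} (2015), 1264--1288.

\bibitem{Wei80} F. B. Weissler, \emph{Local existence and nonexistence for semilinear parabolic equations in $L^p$}, Indiana Univ. Math. J. \textbf{29} (1980), 79--102.

\bibitem{Wei81} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981), 29--40.

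\end{thebibliography}
\end{document}
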